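\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{stw}{Theorem (Smith, Tucker and Watkins)}
\newtheorem*{uvl}{The Undominated Vertices Lemma}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\title[Distinguishability of primitive graphs]{Distinguishability of primitive graphs without finite dominating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coloring of the vertices of a graph is {\em distinguishing} if the identity is the only automorphism that preserves it, and the {\em distinguishing number} is the smallest number of colors in such a coloring. A set $F$ of vertices is {\em dominating} if each vertex lies in $F$ or has a neighbor in $F$. Smith, Tucker and Watkins showed that two colors suffice for connected denumerable primitive graphs of infinite diameter.

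We show that infinite diameter can be replaced by two of its consequences: the diameter is at least $4$, and there is no finite dominating set. With diameter $3$ instead, three colors suffice; with diameter $2$, infinitely many may be needed. No finite lower bound on the diameter is enough by itself. We also show that countability cannot be dropped, since connected primitive graphs of infinite diameter can have arbitrarily large distinguishing number. Our main tool is a criterion which we call The Undominated Vertices Lemma.
\end{abstract}

\maketitle

\section{Introduction}

A permutation group $G\leq\sym(V)$ is {\em $n$-distinguishable} if $V$ has a coloring with at most $n$ colors that is preserved only by the identity of $G$. The least such cardinal $n$ is the {\em distinguishing number} of $G$. A transitive group is {\em primitive} if it preserves no equivalence relation other than equality and the universal relation. These terms are applied to a graph $\Gamma$ through the action of $\aut(\Gamma)$ on its vertices, and {\em denumerable} means countably infinite. A set $F$ of vertices is {\em dominating} if every vertex is at distance at most $1$ from $F$.

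Distinguishing colorings go back to Babai \cite{Ba77} and to Albertson and Collins \cite{AC}. For infinite primitive graphs, the basic result is \cite[Theorem 1]{STW}.

\begin{stw}
If a connected primitive graph is denumerable and its diameter is infinite, then its distinguishing number is $2$.
\end{stw}

Imrich, Lehner and Smith \cite{ILS} showed that one color class can be given density zero. Babai \cite{Ba22} extended the locally finite case to all connected locally finite graphs in which every non-identity automorphism moves infinitely many vertices. Both results concern graphs of infinite diameter.

In finite diameter, the published criteria known to us rest on extension properties. Examples are the weak-e.c.\ condition of Bonato and Deli\'c \cite{BD}, which forces diameter $2$, and the fixing types of Laflamme, Nguyen Van Th\'e and Sauer \cite{LNS}. For the neighborhood of a vertex to be a fixing type, it must not be covered by finitely many other neighborhoods. The countable Urysohn metric spaces are treated in \cite{BLPS}.

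A connected graph of infinite diameter has no finite dominating set. Our main theorem says that this is almost all that is needed.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a connected denumerable primitive graph with no finite dominating set. If the diameter of $\Gamma$ is at least $4$, then $\Gamma$ has distinguishing number $2$.
\end{thm}

The {\em orbital graphs} of $G\leq\sym(V)$ are the graphs on $V$ whose edge set is one orbit of $G$ on $2$-subsets. For groups, the two hypotheses need not be met by the same graph. The next theorem extends \cite[Corollary 5]{STW}.

\begin{thm}\label{thm:groups}
Let $G$ be a primitive group on a denumerable set. If some orbital graph of $G$ has diameter at least $4$, and some orbital graph of $G$ has no finite dominating set, then $G$ has distinguishing number $2$.
\end{thm}

A group has {\em no algebraicity} if the pointwise stabilizer of each finite set $F$ has only infinite orbits outside $F$.

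\begin{thm}\label{thm:three}
Let $\Gamma$ be a denumerable primitive graph of diameter $3$ with no finite dominating set. Then $\Gamma$ is $3$-distinguishable. If $\aut(\Gamma)$ has no algebraicity, then $\Gamma$ has distinguishing number $2$.
\end{thm}

We have not been able to remove the third color when the diameter is $3$ and the group has algebraicity. The conjecture in \cite{LNS}, that a primitive denumerable homogeneous structure has distinguishing number $2$ or $\aleph_0$, predicts that it can be removed. Apart from this, none of the hypotheses on diameter, domination and cardinality can be dropped.

\begin{thm}\label{thm:examples}
There exist connected primitive graphs of each of the following kinds:
\begin{enumerate}
\item[(a)] denumerable, of diameter $2$, with no finite dominating set, and with distinguishing number $\aleph_0$;
\item[(b)] denumerable, of any prescribed finite diameter $d\geq2$, and with distinguishing number $\aleph_0$;
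\item[(c)] of infinite diameter, and with distinguishing number at least any prescribed uncountable regular cardinal $\mu$. For $\mu=\aleph_1$ the graph has at most $2^{\aleph_0}$ vertices.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:groups} come from one criterion. For $\gamma,\delta\in V$, let
\[D(\gamma,\delta)=\{\beta\in V:(\gamma,\beta)\text{ and }(\delta,\beta)\text{ lie in different orbits of }G\}.\]
The Distinct Spheres Condition of \cite{STW} supplies vertices of $D(\gamma,\delta)$ arbitrarily far from any given finite set. The Undominated Vertices Lemma says that, for a primitive group, distance $2$ is far enough.

The paper is organized as follows. Section~2 contains the lemma, and Section~3 deduces Theorems~\ref{thm:main} and~\ref{thm:groups} from it. Section~4 deals with diameter $3$. Section~5 constructs the graphs of Theorem~\ref{thm:examples}.

\section{Another useful lemma}

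In Sections 2--4, $G$ is a primitive group on a denumerable set $V$. We write $G_{\{Y\}}$ and $G_{(Y)}$ for the setwise and pointwise stabilizers of $Y\subseteq V$. A graph $\Gamma$ on $V$ is {\em invariant} if it has an edge and $G\leq\aut(\Gamma)$. Such a graph is connected and primitive, and its valence is infinite if its diameter is finite. The set of vertices at distance at most $r$ from a vertex $\alpha$, or from a set $F$, is written $B(\alpha,r)$ or $B(F,r)$. A set is {\em finitely dominated} if it lies in $B(F,1)$ for some finite $F$.

Fix an enumeration of $V$, let $E_n$ consist of its first $n$ terms, and for the graph at hand put
\[V_n=V\setminus B(E_n,1).\]
Thus $V=V_0\supseteq V_1\supseteq\cdots$, and a set is finitely dominated exactly when it misses some $V_n$. For all $g\in G$ and $n$, there is an $m$ with $V_m\subseteq V_n^g$.

Number the orbits of $G$ on $V\times V$ by positive integers, and let $\rho(\alpha,\beta)$ be the number of the orbit of $(\alpha,\beta)$. The set $D(\gamma,\delta)$ contains every vertex whose distances from $\gamma$ and $\delta$ differ in some invariant graph. An element of $G$ that fixes a vertex of $D(\gamma,\delta)$ cannot map $\gamma$ to $\delta$. More generally, say that a finite set $Y$ {\em separates} $(\gamma,\delta)$ if
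\[\sum_{\beta\in Y}\bigl(\rho(\gamma,\beta)-\rho(\delta,\beta)\bigr)\neq0.\]
Then no element of $G_{\{Y\}}$ maps $\gamma$ to $\delta$. The nonzero terms of the sum are those with $\beta\in D(\gamma,\delta)$.

By an {\em ideal} we mean a nonempty $G$-invariant family of subsets of $V$ that is closed under subsets and finite unions. The following observation adapts the use of primitivity in \cite[Lemma 8]{STW}.

\begin{lemma}\label{lem:ideal}
An ideal contains all or none of the sets $D(\gamma,\delta)$ with $\gamma\neq\delta$.
\end{lemma}

\begin{proof}
We have $D(\gamma,\varepsilon)\subseteq D(\gamma,\delta)\cup D(\delta,\varepsilon)$. Hence the pairs $(\gamma,\delta)$ for which $D(\gamma,\delta)$ lies in the ideal form a $G$-invariant equivalence relation.
\end{proof}

Two devices in the next proof have precedents. Sets with non-isomorphic finite components are used in \cite{BLPS}. Attached sets of increasing size, together with recognition up to a finite error, are used in \cite{LNS}. The new difficulty is that the neighbors of the vertices we wish to fix may all be dominated by vertices chosen earlier.

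\begin{uvl}
Let $G$ be a primitive group on a denumerable set $V$, and let $\Gamma$ be an invariant graph. If some set $D(\gamma,\delta)$ is not finitely dominated in $\Gamma$, then $G$ has distinguishing number $2$.
\end{uvl}

\begin{proof}
If $\Gamma$ is locally finite, then its diameter is infinite and \cite[Theorem 1]{STW} applies. So assume that the valence is infinite. By Lemma~\ref{lem:ideal}, each $D(\gamma,\delta)$ with $\gamma\neq\delta$ meets every $V_n$. List the ordered pairs of distinct vertices as $(\gamma_i,\delta_i)$, $i\geq1$, with each pair occurring infinitely often, and write $D_i=D(\gamma_i,\delta_i)$.

Let $\cI$ consist of the sets $A$ for which there are integers $n,k$ such that each vertex of $A\cap V_n$ has at most $k$ neighbors in $V_n$. This is an ideal, so Lemma~\ref{lem:ideal} leaves two cases.

\medskip
\noindent{\em Case 1: no $D_i$ lies in $\cI$.}
Suppose that finite sets $Y_1,\dots,Y_{i-1}$ have been chosen, and take $n$ such that $E_n$ contains them. Choose $\zeta\in D_i\cap V_n$ together with $2i$ of its neighbors in $V_n$. If these $2i+1$ vertices separate $(\gamma_i,\delta_i)$, let them form $Y_i$. Otherwise one of the $2i$ neighbors lies in $D_i$, and deleting it leaves a separating set $Y_i$.

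The sets $Y_i$ are the components of the subgraph induced by $Y=\bigcup_iY_i$, and their sizes are distinct. Hence $G_{\{Y\}}$ stabilizes each $Y_i$, and so it is trivial.

\medskip
\noindent{\em Case 2: every $D_i$ lies in $\cI$.}
Define the {\em level} $\ell_i$ to be the least $n$ for which there are integers $m,k$ such that each vertex of $D_i\cap V_m$ has at most $k$ neighbors in $V_n$. It depends only on the pair $(\gamma_i,\delta_i)$. We have $\ell_i\geq1$, because $D_i$ meets every $V_m$ and the valence is infinite. By the minimality of $\ell_i$, for all $m$ and $k$ some vertex of $D_i\cap V_m$ has finitely many neighbors in $V_{\ell_i}$ and at least $k$ neighbors in $V_{\ell_i-1}\setminus V_{\ell_i}$.

We choose vertices $\zeta_i$ and finite sets $U_i$ inductively. At step $i$, take $m\geq i$ such that $E_m$ contains all vertices chosen earlier. We require the following:
\begin{itemize}
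\item $\zeta_i$ lies in $D_i\cap V_m$ and has finitely many neighbors in $V_{\ell_i}$;
\item $U_i$ consists of exactly $i$ neighbors of $\zeta_i$ in $V_{\ell_i-1}\setminus V_{\ell_i}$;
\item all vertices of $U_i$ have the same neighbors among $\zeta_1,\dots,\zeta_{i-1}$;
\item no vertex of $U_i$ is adjacent to a $\zeta_j$ with $j<i$ and $\ell_j<\ell_i$.
\end{itemize}
When $\ell_j<\ell_i$ we have $V_{\ell_i-1}\subseteq V_{\ell_j}$. So the last requirement excludes only finitely many vertices of $V_{\ell_i-1}$, and these are known before $\zeta_i$ is chosen. The pigeonhole principle therefore provides $U_i$, once $\zeta_i$ is taken with enough neighbors.

Put $U=\bigcup_iU_i$, $W=\{\zeta_1,\zeta_2,\dots\}$ and $Y=U\cup W$. Also put
\[U(n)=\bigcup_{\ell_i\leq n}U_i=U\setminus V_n,\qquad W(n)=\{\zeta_i:\ell_i\leq n\}.\]
Each $\zeta_i$ is at distance at least $2$ from the vertices of earlier steps. Hence the sets $U_i$ and $\{\zeta_i\}$ are pairwise disjoint, and we have:
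\begin{enumerate}
\item[(a)] $W$ meets every finitely dominated set in a finite set;
\item[(b)] $\zeta_j$ is adjacent to all or none of $U_i$, to all if $j=i$, and to none if $j>i$;
\item[(c)] every neighbor in $Y$ of a vertex of $W(n)$ lies in $U(n)$.
\end{enumerate}

Below, ``almost all'' means all but finitely many. Let $g\in G_{\{Y\}}$ and $n\geq1$. The set $U(n)^g$ is finitely dominated, so we may fix $m$ such that it misses $V_m$. By (a),
\begin{equation}\label{eq:U}
\text{almost all vertices of $U(n)^g$ lie in $U(m)$.}
\end{equation}
If $W(n)^g$ meets $U_j$, then $\zeta_j\in U(n)^g$ by (c). By (a), this happens for only finitely many $j$. Therefore
\begin{equation}\label{eq:W}
\text{almost all vertices of $W(n)^g$ lie in $W$.}
\end{equation}

Now use \eqref{eq:U}, together with \eqref{eq:W} for $g^{-1}$ and $m$. For almost all $i$ with $\ell_i\leq n$, the set $U_i^g$ is covered by sets $U_k$ such that $\ell_k\leq m$ and $\zeta_k^{g^{-1}}\in W$. If it met two of these, say $U_j$ and $U_k$ with $j<k$, then $\zeta_k^{g^{-1}}$ would be adjacent to some but not all of $U_i$, contrary to (b). So for almost all $i$ with $\ell_i\leq n$, there is a $j$ with $\ell_j\leq m$ and $U_i^g\subseteq U_j$.

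The same argument applies to $g^{-1}$ and $m$, and each $j$ arises from only finitely many $i$. Thus almost all of these inclusions are equalities. Since $|U_i|=i$, we conclude that for every $n$,
\begin{equation}\label{eq:fix}
U_i^g=U_i\quad\text{for almost all $i$ with $\ell_i\leq n$.}
\end{equation}

By \eqref{eq:W}, for almost all $i$ with $\ell_i\leq n$ we have $\zeta_i^g=\zeta_j$ for some $j$. Here $U_j\subseteq U(n)^g$ by (c), so $\ell_j\leq m$. Distinct indices $i$ give distinct indices $j$. By \eqref{eq:fix} for $n$ and for $m$, we may discard finitely many $i$ and assume that $g$ stabilizes both $U_i$ and $U_j$. Then $\zeta_j$ is adjacent to $U_i$ and $\zeta_i$ is adjacent to $U_j$, so $i=j$ by (b).

Hence $g$ fixes almost all of $W(n)$, for every $n$. Each pair was listed infinitely often, always with the same level. So $g$ fixes a vertex of every $D(\gamma,\delta)$ with $\gamma\neq\delta$, and $g$ is the identity.
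\end{proof}

\section{Distinguishability of primitive groups and graphs}

\begin{lemma}\label{lem:ball}
If an invariant graph has finite diameter and no finite dominating set, then no ball $B(\alpha,2)$ is finitely dominated.
\end{lemma}

\begin{proof}
Otherwise, by transitivity, $B(F,2)$ is finitely dominated for every finite $F$. Since $B(\alpha,r)\subseteq B(F,1)$ implies $B(\alpha,r+1)\subseteq B(F,2)$, induction shows that every ball is finitely dominated. But $V$ is a ball.
\end{proof}

We shall also use the fact that, in an invariant graph,
\begin{equation}\label{eq:unit}
B(\alpha,1)\subseteq D(\alpha,\beta)\quad\text{whenever }d(\alpha,\beta)\geq3.
\end{equation}

The following proposition contains Theorem~\ref{thm:groups}. Taking $G=\aut(\Gamma)$ and $\Theta=\Gamma$ gives Theorem~\ref{thm:main}.

\begin{prop}
Suppose that $G$ has an invariant graph $\Gamma$ of diameter at least $4$, and an invariant graph $\Theta$ with no finite dominating set. Then $G$ has distinguishing number $2$.
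\end{prop}

\begin{proof}
Balls and distances are taken in $\Gamma$. By \cite[Theorem 1]{STW}, we may assume that $\Gamma$ has finite diameter.

If $\Gamma$ has a finite dominating set, then by \eqref{eq:unit} the set $V$ is a finite union of sets $D(\gamma,\delta)$. One of these is not finitely dominated in $\Theta$, and The Undominated Vertices Lemma applies to $\Theta$. So assume that $\Gamma$ has no finite dominating set.

Let $\Lambda$ be the invariant graph joining the pairs at distance at least $4$, and fix $\alpha\in V$. We are done if the lemma applies to $\Lambda$. If it does not, then $B(\alpha,1)$ is finitely dominated in $\Lambda$, by \eqref{eq:unit}. As $\Lambda$ has no isolated vertices, there is then a finite set $F$ such that each vertex of $B(\alpha,1)$ is at distance at least $4$ from some vertex of $F$. Each vertex of $B(\alpha,2)$ is therefore at distance at least $3$ from some vertex of $F$, and so
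\[B(\alpha,2)\subseteq\bigcup_{\beta\in F}D(\alpha,\beta).\]
By Lemma~\ref{lem:ball}, one of these sets $D(\alpha,\beta)$ is not finitely dominated in $\Gamma$. The Undominated Vertices Lemma now applies to $\Gamma$.
\end{proof}

\section{Primitive graphs of diameter 3}

In this section $\Gamma$ is an invariant graph of diameter $3$ with no finite dominating set. Its valence is infinite. As before, $(\gamma_i,\delta_i)$ runs through the ordered pairs of distinct vertices, and $D_i=D(\gamma_i,\delta_i)$. By \eqref{eq:unit} and Lemma~\ref{lem:ideal}, an ideal that omits $B(\alpha,1)$ omits every $D_i$. Theorem~\ref{thm:three} follows from the next two propositions.

\begin{prop}
The group $G$ is $3$-distinguishable.
\end{prop}

\begin{proof}
Let $R_n(\beta)$ be the vertex set of the component of $\beta$ in the subgraph induced by $V_n\cup\{\beta\}$. Define two ideals. A set $A$ lies in $\cI_1$ if there are integers $n,k$ with $|R_n(\beta)|\leq k$ for all $\beta\in A$. It lies in $\cI_2$ if there are integers $n,k$ such that each vertex of $V_n$ has at most $k$ neighbors in $A$.

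Suppose that $B(\alpha,1)$ lies in both. Choose $n$ such that $R_n(\beta)$ is finite for all $\beta\in B(\alpha,1)$. The set $V\setminus V_n$ is a finite union of unit balls, so it lies in $\cI_2$. Hence for some $m\geq n$, every vertex of $V_m$ has finitely many neighbors outside $V_n$, and so infinitely many inside. By Lemma~\ref{lem:ball}, some vertex of $V_m$ is equal or adjacent to a vertex $\beta\in B(\alpha,1)$. Then $R_n(\beta)$ is infinite, a contradiction. So one of the two ideals omits every $D_i$.

In either case we choose red and blue vertices in steps, and color the remaining vertices white. At step $i$, take $n$ such that $E_n$ contains all vertices chosen earlier. Neither a vertex of $V_n$ nor any of its neighbors has then been chosen before.

Suppose that $\cI_1$ omits every $D_i$. Choose a red vertex $\beta_i\in D_i$ and a set $W_i\subseteq V_n\setminus\{\beta_i\}$ of $2^i$ blue vertices such that $W_i\cup\{\beta_i\}$ is connected. Consider the blue vertices that can be reached from $\beta_i$ along a path whose other vertices are all blue. They include $W_i$ and lie in $W_1\cup\dots\cup W_i$, so their number is in $[2^i,2^{i+1})$. A color-preserving element of $G$ therefore fixes each $\beta_i$, and is trivial.

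Suppose that $\cI_2$ omits every $D_i$. Choose a blue vertex $\zeta_i\in V_n$ with at least $i2^i$ neighbors in $D_i$. Some $2i$ of these have the same neighbors among $\zeta_1,\dots,\zeta_{i-1}$. Deleting one if necessary, we obtain a set $U_i$ of size $2i-1$ or $2i$ that separates $(\gamma_i,\delta_i)$. Color it red. As $\zeta_j$ has no neighbor in $U_i$ for $j>i$, two red vertices have the same blue neighbors exactly when they lie in the same $U_i$. The sizes of these sets are distinct. A color-preserving element of $G$ therefore stabilizes each $U_i$, and is trivial.
\end{proof}

The first case of the next proof is essentially the cover property of \cite{LNS}. The second uses the classical device of telling points of a compact space apart by Cantor--Bendixson derivatives.

\begin{prop}
If $G$ has no algebraicity, then $G$ has distinguishing number $2$.
\end{prop}

\begin{proof}
{\em Case 1: $B(\beta,1)\not\subseteq B(F,1)$ whenever $F$ is finite and $\beta\notin F$.}
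Each such difference $B(\beta,1)\setminus B(F,1)$ is then infinite, since any finite set can be dominated by finitely many vertices other than $\beta$.

We construct finite sets $Y_i$. At step $i$, let $F=Y_1\cup\dots\cup Y_{i-1}$. If $\gamma_i\in F$, put $Y_i=\emptyset$. Otherwise choose $\zeta\in B(\gamma_i,1)\setminus B(F\cup\{\delta_i\},1)$. This vertex lies in $D_i$ and has infinitely many neighbors outside $B(F,1)$. As in Case 1 of The Undominated Vertices Lemma, we obtain a connected set $Y_i$ outside $B(F,1)$, of size $2i$ or $2i+1$, that separates $(\gamma_i,\delta_i)$.

Let $Y=\bigcup_iY_i$ and $g\in G_{\{Y\}}$. Then $g$ stabilizes each $Y_i$, so it fixes every vertex outside $Y$. Any $\gamma\in Y_i$ has a neighbor $\beta\notin Y_i$ that is adjacent to no other vertex of $Y_i$. Since $Y_i$ is a component of $Y$, we have $\beta\notin Y$. Thus $g$ fixes $\beta$, and hence $\gamma$.

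\medskip
\noindent{\em Case 2: Case 1 fails.}
By transitivity, each $\alpha\in V$ has a finite set $F_\alpha\not\ni\alpha$ with $B(\alpha,1)\subseteq B(F_\alpha,1)$. Let $\cJ$ be the ideal of sets $A$ for which $B(A,1)$ is finitely dominated. Its members are the subsets of the sets
\[C_n=\{\beta:B(\beta,1)\cap V_n=\emptyset\}.\]
Each $C_n$ contains $E_n$ and is invariant under $G_{(E_n)}$. By Lemma~\ref{lem:ball}, $\cJ$ omits $B(\alpha,1)$, so it omits every $D_i$. In particular, each $D_i$ is infinite.

Let $\cB$ be the countable Boolean algebra generated by the orbits of the groups $G_{(F)}$ with $F$ finite. An infinite $A\in\cB$ is invariant under some such $G_{(F)}$. Choose distinct $\gamma,\delta\in A\setminus F$ and $\beta\in D(\gamma,\delta)\setminus\{\gamma,\delta\}$. The orbits of $\gamma$ and $\delta$ under $G_{(F\cup\{\beta\})}$ are disjoint infinite subsets of $A$. Thus $\cB$ is atomless modulo finite sets. Let $S$ be the Stone space of non-principal ultrafilters of $\cB$, on which $G$ acts by homeomorphisms. For each infinite $A\in\cB$, the clopen set $\widehat A=\{q\in S:A\in q\}$ is a Cantor set.

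We next choose disjoint infinite sets $T_i\in\cB\cap\cJ$. Take $n\geq i$ with $\gamma_i,\delta_i\in E_n$ and $T_1\cup\dots\cup T_{i-1}\subseteq C_n$. Pick $\alpha\in D_i\setminus C_n$, and let $T_i$ be its orbit under $G_{(E_n\cup F_\alpha)}$. Then $T_i$ is infinite, misses $C_n$, and satisfies $B(T_i,1)\subseteq B(F_\alpha,1)$. The functions $\rho(\gamma_i,\cdot)$ and $\rho(\delta_i,\cdot)$ are constant on $T_i$, with different values. Each member of $\cJ$ meets only finitely many $T_i$.

Choose a closed set $P_i\subseteq\widehat{T_i}$ homeomorphic to the space obtained by identifying one point of a Cantor set with the last point of the ordinal $\omega^i+1$. This is possible because every compact metrizable zero-dimensional space embeds in the Cantor set. Call the identified point $q_i$.

There is a set $Y_i\subseteq T_i$ such that, for $A\in\cB$, the intersection $A\cap Y_i$ is infinite exactly when $\widehat A$ meets $P_i$. To obtain it, list the sets $A$ for which $\widehat A$ meets $P_i$ as $A_1,A_2,\dots$, each infinitely often, and list the others as $A'_1,A'_2,\dots$. For each $k$, pick a new vertex from the infinite set $(T_i\cap A_k)\setminus(A'_1\cup\dots\cup A'_k)$.

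Put $Y=\bigcup_iY_i$. Let $P$ consist of the ultrafilters in $S$ that contain a member of $\cJ$ and whose members all have infinite intersection with $Y$. Since each member of $\cJ$ meets only finitely many $T_i$, we have $P=\bigcup_iP_i$. Each $P_i$ is clopen in $P$. Let $O$ be the set of points of $P$ that have a countable neighborhood in $P$. Then $q_i$ is the only point of $P\setminus O$ that lies in the closure of the $(i-1)$st Cantor--Bendixson derivative of $O$ but not in the closure of the $i$th.

Any $g\in G_{\{Y\}}$ preserves $P$, and so fixes each $q_i$. Hence there is a $\beta\in T_i$ with $\beta^g\in T_i$. If $\gamma_i^g=\delta_i$, then $\rho(\gamma_i,\beta)=\rho(\delta_i,\beta^g)$, contrary to the choice of $T_i$. So $g$ is trivial.
\end{proof}

\section{Some rather necessary hypotheses}

We now prove Theorem~\ref{thm:examples}. The lower bounds follow the argument used in \cite{LNS} for the rational order and the dense local order: find a region in which every color that occurs is dense, and go back and forth. Lehner and M\"oller \cite{LM} used the rational order to obtain a bipartite, and hence imprimitive, graph with infinite distinguishing number.

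\subsection*{A graph of diameter 2}
The following is a concrete form of the universal $N$-free graph studied by Covington \cite{Co}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
Let $Q\subseteq\Q$ be dense with dense complement. The vertices of $\Gamma$ are the finite subsets of $\Q$. For $x\neq y$ put $m(x,y)=\max(x\sd y)$, and join $x$ to $y$ if $m(x,y)\in Q$. Of the three values of $m$ on three distinct vertices, two are equal and the third is smaller.

Given a finite set $F$ of vertices and a sufficiently large $q$, the vertex $\{q\}$ is adjacent to all of $F$ if $q\in Q$, and to none of $F$ otherwise. So $\Gamma$ has diameter $2$ and no finite dominating set.

The vertices form a group under $\sd$, and its translations are automorphisms. Hence the class $K$ of $\emptyset$ in an invariant equivalence relation is a subgroup. Suppose that $K$ contains some $x\neq\emptyset$, and let $s$ be any vertex. After applying an order automorphism of $\Q$ that preserves $Q$, we may assume that $\max x$ exceeds all elements of $s$. Consider the map that sends $z$ to $z\sd s$ when $\max z=\max x$, and fixes all other vertices. It preserves $m$ and fixes $\emptyset$. So $x\sd s\in K$, and therefore $s\in K$. Thus $\Gamma$ is primitive.

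The {\em cone} $C(x,r)$ consists of the vertices $y$ for which all elements of $x\sd y$ are less than $r$. Given a coloring with finitely many colors, choose a cone $J=C(x_0,r)$ on which the fewest colors occur. All of these colors then occur in every cone contained in $J$. Regard $J$ as a structure with its colors, its edges, and the relation $m(x,y)<m(x,z)$ on triples of distinct vertices. We claim that an isomorphism $f$ between nonempty finite substructures of $J$ extends to any further $x\in J$.

Let $F$ be the domain of $f$. Let $q$ be the least value of $m(x,\cdot)$ on $F$, let $A\subseteq F$ be the set where it is attained, and fix $a\in A$. Then $m(a,b)<q$ for $b\in A\setminus\{a\}$, while $m(a,b)=m(x,b)>q$ for $b\in F\setminus A$. So there is a rational $q'<r$, lying in $Q$ exactly when $q$ does, such that
\[m(a^f,b^f)<q'\ \text{ for }b\in A\setminus\{a\},\qquad m(a^f,b^f)>q'\ \text{ for }b\in F\setminus A.\]
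Choose $x'$ with the color of $x$ in the cone $C(a^f\sd\{q'\},q')\subseteq J$. Then $m(x',b^f)$ equals $q'$ for $b\in A$, and equals $m(a^f,b^f)$ for $b\in F\setminus A$. So $x\mapsto x'$ extends $f$, as claimed.

Start by mapping one vertex of $J$ to another of the same color, and go back and forth. This gives a non-identity color-preserving automorphism of $J$. Each vertex outside $J$ is adjacent to all or none of $J$, so the automorphism extends to $\Gamma$ by the identity.
\end{proof}

\subsection*{Graphs of large diameter}
Parts (b) and (c) come from one construction, modeled on the dense local order. It uses labeled versions of Hausdorff's $\eta$-sets \cite{Ha}. We include the standard facts about them, to make clear that no hypothesis on cardinal arithmetic is needed.

Fix an infinite regular cardinal $\mu$. A linearly ordered set is {\em short} if it has no strictly monotone sequence of length $\mu$. A union of fewer than $\mu$ short subsets is short. Let $C$ be a nonempty set of fewer than $\mu$ labels. A {\em $C$-line} is a linearly ordered set $L$ with a labeling $h:L\to C$ such that:
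\begin{enumerate}
\item[(i)] $L$ is a union of at most $\mu$ short subsets;
\item[(ii)] whenever $X<Z$ are subsets of size less than $\mu$, possibly empty, every label occurs strictly between $X$ and $Z$.
\end{enumerate}

\begin{lemma}\label{lem:lines}
There is a $C$-line. It may be taken denumerable if $\mu=\aleph_0$, and of size at most $2^{\aleph_0}$ if $\mu=\aleph_1$. Every label-preserving order isomorphism between finite subsets of two $C$-lines extends to an isomorphism of the lines.
\end{lemma}

\begin{proof}
Order $C$ linearly. Start with $L_0=\emptyset$, obtain $L_{\xi+1}$ by inserting a copy of $C$ into each cut of $L_\xi$, and take unions at limits. A monotone $\mu$-sequence of new points of $L_{\xi+1}$ would have a $\mu$-subsequence lying in distinct cuts, and interpolating old points would give a monotone $\mu$-sequence in $L_\xi$. By induction, $L_\xi$ is short for all $\xi<\mu$. By regularity, $L_\mu$ is a $C$-line. If $\mu=\aleph_0$, each earlier stage is finite. If $\mu=\aleph_1$, each cut of an earlier stage is determined by a countable subset. This gives the bounds on size.

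A partial isomorphism with short domain extends to any further point $x$. Indeed, the part of the domain below $x$ has a cofinal subset of size less than $\mu$, the part above has such a coinitial subset, and (ii) applies to their images. By transfinite recursion the map extends over any further short set. Now go back and forth through the short sets in (i), in $\mu$ steps. Before the end, the domain and range remain short.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b) and (c)]
For (b), take $\mu=\aleph_0$ and $A=\Z/2d\Z$. For (c), take the given $\mu$ and $A=\Z$. Let $L$ consist of an $A$-line $L'$ followed by an $A$-line $L''$, both from Lemma~\ref{lem:lines}. This is again an $A$-line. Define a graph $\Gamma$ on $L$ by declaring, for $x<y$, that
\[x\text{ is adjacent to }y\quad\Longleftrightarrow\quad h(x)-h(y)\in\{0,1\}.\]

We first show that $\Gamma$ is primitive. Adding a constant to $h$ gives another $A$-line with the same graph. By Lemma~\ref{lem:lines}, $\aut(\Gamma)$ is therefore transitive on vertices, and all $2$-subsets whose points have equal labels lie in one orbit. Suppose that $\approx$ is an invariant equivalence relation and $x\approx y$ for some $x<y$. Some automorphism fixes $x$ and moves $y$ to another point with the same label. It follows that any two points with equal labels are equivalent.

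This conclusion holds for every $A$-line structure on $L$ that defines $\Gamma$. One such structure is obtained by placing $L'$ after $L''$ and subtracting $1$ from each label in $L'$; the graph is unchanged because $t\mapsto1-t$ preserves $\{0,1\}$. So the points of $L'$ with original label $a+1$ are equivalent to the points of $L''$ with label $a$. Hence $\approx$ is universal. Thus $\Gamma$ is primitive, and it is connected since it has an edge.

Labels of adjacent vertices differ by at most $1$. So the diameter is infinite in (c), and at least $d$ in (b). In (b), let $x<y$ and write $h(x)-h(y)\equiv k$ with $-d<k\leq d$. If $k=0$, the two vertices are adjacent. If $k>0$, they are joined by an increasing path of length $k$ whose labels fall by $1$ at each step. If $k<0$, step from $x$ to a point beyond $y$ with label $h(x)$, and then descend to $y$ in $|k|$ steps, raising the label by $1$ each time. So the diameter is exactly $d$.

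Finally, let $c$ be a coloring with fewer than $\mu$ colors. There are fewer than $\mu$ pairs $(h(x),c(x))$. Starting from a bounded open interval, consider these pairs in turn, and pass to a bounded open subinterval omitting the current pair whenever one exists. At limit stages, (ii) provides an interval inside all earlier ones. We reach an interval $J$ in which every pair that occurs is dense. Labeled by these pairs, $J$ satisfies (i) and (ii). By Lemma~\ref{lem:lines}, it has a non-identity order automorphism preserving $h$ and $c$. Extended by the identity, this is an automorphism of $\Gamma$ that preserves $c$. So the distinguishing number is at least $\mu$, and in (b) it equals $\aleph_0$.
\end{proof}

\end{document}
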